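\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\eq}[1]{eq.~(\ref{#1})}
\newcommand{\Gn}{\Gamma_{\rm new}}
\newcommand{\Gs}{\Gamma_{\rm SM}}

\begin{document}

\begin{titlepage}
\rightline{Claude. Autonomous unpublished manuscript}
\vskip 1.5cm
\begin{center}
{\bf DECAY INDEPENDENT LIMITS ON LIGHT HIGGS BOSONS\\ AT THE LHC}\\
\vskip 1cm
{\bf ABSTRACT}
\end{center}
\noindent
We obtain a limit on the $ZZ$ coupling of light Higgs bosons that depends
neither on how they decay nor on the scale of the new symmetry breaking. It
applies to the singlet majoron model, and to its extensions with any number of
singlets whose renormalizable potential depends only on their moduli. In these
models the decays of the 125 GeV boson into light scalars and into Goldstone
bosons cannot be suppressed together. We find the minimum of their summed width,
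including the leading top quark loop. For the squared couplings of all scalars
below 60 GeV, summed and normalized to the standard model, the 2026 ATLAS (CMS)
signal strength then gives $\epsilon^2<0.050$ (0.042) at 95\% CL. The usual
decay independent argument gives 0.094 (0.073) from the same data.
\vfill
\end{titlepage}

\section{Introduction}

It is still not known whether the boson $h$ found at 125 GeV is the only scalar
involved in electroweak symmetry breaking. A lighter one, $H$, could have been
missed if it couples weakly to the $Z$ and has unusual decays. Let $\epsilon^2$
be its squared $HZZ$ coupling in standard model units. The latest measurements
of the overall rate of $h$, in the same units, are
\begin{equation}
\label{data}
\mu=0.990^{+0.053}_{-0.051}\ \ \mbox{(ATLAS \cite{ATLAS})},\qquad
\mu=1.014^{+0.055}_{-0.053}\ \ \mbox{(CMS \cite{CMS})}.
\end{equation}
When $H$ arises from mixing with gauge singlets, the sum rule for the $ZZ$
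couplings \cite{GHW} implies $\mu\le1-\epsilon^2$. At 95\% CL this gives
\begin{equation}
\label{old}
\epsilon^2<0.094\ \ \mbox{(ATLAS)},\qquad \epsilon^2<0.073\ \ \mbox{(CMS)},
\end{equation}
whatever $H$ decays into. The argument is standard and is reviewed in
ref.~\cite{FGK}.

Neutrino masses give a good reason to consider such singlets. If lepton number
is broken by a singlet vacuum expectation value $w$, the spectrum contains a
Goldstone boson, the majoron $J$ \cite{CMP}, and the Higgs bosons can decay
invisibly to $JJ$ \cite{JV}. Similar scalar sectors occur in models of dark
matter. There $J$ may be massive and unstable, or may become the longitudinal
part of a new vector boson \cite{FGK}, so that almost any final state is
possible for $H$.

Lopez-Fernandez, Rom\~ao, de Campos and Valle \cite{LRCV} used early LEP data to
bound $\epsilon^2$ for an arbitrary mixture of standard and invisible decays.
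They found $\epsilon^2<0.2$ at $M_H=50$ GeV. The full LEP samples later gave
stronger limits for standard \cite{LEP} and for invisible \cite{DELPHI} decays.
For arbitrary decays there is the OPAL recoil search \cite{OPAL}, whose limit on
$\epsilon^2$ has risen to 0.1 at 19 GeV and to 1 at 81 GeV. Above about 20 GeV,
\eq{old} is therefore the best decay independent limit known to us.

One can do better than \eq{old} if $w$ is known, because $h\to JJ$ and
$h\to HH$ lower $\mu$ further. This has been done for $h\to JJ$ in
ref.~\cite{Weinberg}, and for $h\to HH$ at $w=100$ GeV in ref.~\cite{FGK}. The
closest work to ours is that of Bonilla, Rom\~ao and Valle \cite{BRV}, who
included both modes in a numerical scan of the majoron model with
$0.5\le w\le1.5$ TeV. However, $w$ is not known. The first mode disappears as
$w\to\infty$, and the second has a zero at finite $w$ \cite{RS}. Neither of them
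alone improves \eq{old} once $w$ is left free.

In this letter we show that the two modes together do improve it, {\sl for all
values of the singlet vacuum expectation values and for any number of singlets}.
There are three steps:
\begin{enumerate}
\item
we express the cubic couplings of $h$ through masses, mixing angles and vacuum
expectation values, keeping the $m_t^4$ correction;
\item
we find a linear combination of these couplings from which all the singlet
vacuum expectation values drop out, and deduce a minimum non-standard width
proportional to $\epsilon^4$;
\item
we compare this minimum with \eq{data}.
\end{enumerate}
The resulting limits are given in \eq{main} and in table 1. They are stronger
than \eq{old} by a factor 1.7 to 2.0 for masses up to 60 GeV. We also give the
reach of the high luminosity LHC.

\section{The Simplest Example and Its Extensions}

The model of refs.~\cite{JV,LRCV} has one doublet $\phi$ and one complex singlet
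$\sigma$, with
\begin{equation}
\label{V1}
V=\mu_\phi^2\,\phi^\dagger\phi+\mu_\sigma^2\,\sigma^\dagger\sigma
+\lambda_1(\phi^\dagger\phi)^2+\lambda_2(\sigma^\dagger\sigma)^2
+\delta\,(\phi^\dagger\phi)(\sigma^\dagger\sigma).
\end{equation}
We treat it as the case $n=1$ of a larger class. Take $n$ complex singlets
$\sigma_i$, and let $V$ be any polynomial of second degree in $\phi^\dagger\phi$
and the $\sigma_i^\dagger\sigma_i$. This is the most general renormalizable
potential invariant under a separate phase rotation of each singlet. The
symmetry may be imposed, or it may be an accident of the lepton number
assignments. Singlets without a vacuum expectation value do not mix with $\phi$
and only add decay channels, so we leave them out.

In the unitary gauge write $\phi^0=(v+R_0)/\sqrt2$ and
$\sigma_i=(w_i+R_i+iJ_i)/\sqrt2$. Set $w_0=v$ and $J_0=0$, and define
\begin{equation}
Y_i=2w_iR_i+R_i^2+J_i^2,\qquad i=0,\dots,n.
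\end{equation}
The potential is quadratic in the $Y_i$ and stationary at $Y_i=0$. Up to a
constant it is therefore
\begin{equation}
\label{Vn}
V=\frac18\sum_{i,j=0}^n\frac{{\cal M}^2_{ij}}{w_iw_j}\,Y_iY_j ,
\end{equation}
where ${\cal M}^2$ is the mass matrix of the $R_i$. Any positive definite
${\cal M}^2$ and any $w_i>0$ are allowed. The mass eigenstates are
$H_a=\sum_iO_{ai}R_i$, with $O$ orthogonal and masses $M_a$. One of them is $h$,
with mass $m_h$. We use the notation
\begin{equation}
\epsilon_a=O_{a0},\qquad c=O_{h0},\qquad d_i=O_{hi}/w_i\quad(i\ge1).
\end{equation}

One radiative correction is large enough to matter. The top quark contribution
to the effective potential \cite{CW} is
\begin{equation}
\label{Vt}
V_t=-\frac{3m_t^4}{16\pi^2}\left[(1+y)^2\ln(1+y)-y-\tfrac32y^2\right],
\qquad y=Y_0/v^2 .
\end{equation}
The terms linear and quadratic in $y$ have been absorbed in the parameters of
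\eq{Vn}. The bracket starts as $y^3/3$, so $V_t$ changes neither the vacuum nor
${\cal M}^2$. Its cubic term is $-\tau m_h^2R_0^3/6v$, where
\begin{equation}
\label{tau}
\tau=\frac{3m_t^4}{\pi^2v^2m_h^2}=0.284
\end{equation}
for $m_t=172.5$ GeV, $v=246.2$ GeV and $m_h=125.1$ GeV. This is the known
$m_t^4$ correction to the Higgs self-coupling \cite{KOSY}. We work with $V+V_t$
at tree level, and return to other corrections in section 5.

\section{Higgs Production and Decay}

Only $R_0$ couples to quarks, charged leptons and weak bosons. All production
cross sections and standard partial widths of $H_a$ are thus multiplied by
$\epsilon_a^2$, and those of $h$ by $c^2$. Let $L$ be any set of scalars with
$M_a<m_h/2$, and let
\begin{equation}
\epsilon^2=\sum_{a\in L}\epsilon_a^2 .
\end{equation}
Orthogonality of $O$ gives $c^2\le1-\epsilon^2$. If $\Gn$ is the width of $h$
into non-standard final states, the rate in each standard channel is rescaled by
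\begin{equation}
\label{mu}
\mu=\frac{c^2}{1+\Gn/(c^2\Gs)} ,
\end{equation}
where $\Gs=4.10$ MeV is the standard model width \cite{YR4}.

We next need the cubic couplings. Since
$\sum_i{\cal M}^2_{ij}R_i=\sum_aM_a^2O_{aj}H_a$, the cubic part of $V+V_t$ is
\begin{equation}
V_3=\frac12\sum_{a}\sum_{j=0}^nM_a^2O_{aj}H_a\,\frac{R_j^2+J_j^2}{w_j}
-\frac{\tau m_h^2}{6v}R_0^3 .
\end{equation}
Define $r_a=M_a^2/m_h^2$ and $\rho_{ab}=1+r_a+r_b$. The third derivatives of
$V_3$ are $g_{hJ_iJ_i}=m_h^2d_i$ and $g_{hH_aH_b}=m_h^2G_{ab}$, with
\begin{equation}
\label{G}
G_{ab}=\frac cv\,(\rho_{ab}-\tau)\,\epsilon_a\epsilon_b
+\rho_{ab}\sum_{i=1}^nd_i\,O_{ai}O_{bi},\qquad a,b\in L.
\end{equation}
For $\tau=0$ these agree with the known couplings for one \cite{BRV} and two
\cite{RSW} singlets.

The widths into Goldstone bosons are
\begin{equation}
\Gamma(h\to J_iJ_i)=\frac{m_h^3}{32\pi}\,\eta_i\,d_i^2 ,
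\end{equation}
with $\eta_i=1$. We have introduced $\eta_i$ because three variants of the model
leave \eq{G} intact and change only this factor. Let $z$ be the squared mass of
the decay product in units of $m_h^2$.
\begin{itemize}
\item
If $J_i$ gets a mass from a term $\sigma_i^2+{\rm h.c.}$, then
$\eta_i=\sqrt{1-4z}$.
\item
If $J_i$ is absorbed by a vector boson that couples to no other scalar, then
$\eta_i=\sqrt{1-4z}\,(1-4z+12z^2)$.
\item
If $\sigma_i$ is replaced by a vector of a global $O(N)$, then $\eta_i=N-1$.
\end{itemize}
Put $\eta=\min_i\eta_i$, which we assume is positive. Adding the decays into
pairs of light scalars, we have
\begin{equation}
\label{S}
\Gn\ge\frac{m_h^3}{32\pi}\,S,\qquad
S=\sum_{a,b\in L}\beta_{ab}G_{ab}^2+\eta\sum_{i=1}^nd_i^2 ,
\end{equation}
where $\beta_{ab}=[1-2(r_a+r_b)+(r_a-r_b)^2]^{1/2}$. The sum runs over ordered
pairs, which accounts for the factor two between distinct and identical
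particles. Any other channel increases $\Gn$. The branching ratios of the $H_a$
and $J_i$ do not appear.

Consider first the model of \eq{V1}. Here $h=cR_0+sR_1$ and $H=-sR_0+cR_1$, so
that $\epsilon^2=s^2$ and $d=s/w$. The sign of $s$ is that of $\delta$ and is
free. With $r=M_H^2/m_h^2$, $\rho=1+2r$ and $\beta=\sqrt{1-4r}$,
\begin{equation}
\label{S1}
S=\beta\left[(\rho-\tau)\frac{cs^2}{v}+\rho\,c^2d\right]^2+\eta\,d^2 .
\end{equation}
Three regimes can be distinguished.
\begin{itemize}
\item[($i$)]
For $w$ of order $v$ or smaller the last term is large, and the data force
$\epsilon^2$ down to about $10^{-3}$ or less. This is the case studied in
ref.~\cite{Weinberg}.
\item[($ii$)]
For $w\to\infty$ the majoron decouples. The decay $h\to HH$ survives, through
the self-coupling of the doublet.
\item[($iii$)]
For $s<0$ and $w=\rho cv/[(\rho-\tau)|s|]$ the bracket vanishes. The value of
$d$ needed for this is fixed by $\epsilon^2/v$, and the same $d$ makes $h$ decay
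to $JJ$.
\end{itemize}
The minimum over $d$ lies between ($ii$) and ($iii$), and is
\begin{equation}
\label{min1}
S_{\rm min}=\frac{c^2\epsilon^4}{v^2}\,
\frac{\beta(\rho-\tau)^2}{1+\beta\rho^2c^4/\eta},\qquad\mbox{at}\quad
w=\frac{v\,(\eta+\beta\rho^2c^4)}{\beta\rho(\rho-\tau)\,c^3|s|},\quad s<0 .
\end{equation}
For $M_H=50$ GeV, $\epsilon^2=0.04$ and $\eta=1$ this is $w\simeq3$ TeV, above
the range scanned in ref.~\cite{BRV}.

\section{The Minimum Width}

With several singlets there are many more parameters, and one might expect that
they can be used to cancel the new decays. We now show that they cannot.

Define $t_i=\sum_{a\in L}\epsilon_aO_{ai}$. Then $t_0=\epsilon^2$, and
orthogonality gives $\sum_{i=0}^nt_i^2=\epsilon^2$. Hence
\begin{equation}
\label{t}
\sum_{i=1}^nt_i^2=\epsilon^2(1-\epsilon^2),\qquad
\sum_{i=1}^nt_i^4\le\epsilon^4(1-\epsilon^2)^2 .
\end{equation}
For any quantity $f_{ab}$ let
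$\av{f}=\epsilon^{-4}\sum_{a,b\in L}\epsilon_a^2\epsilon_b^2f_{ab}$. This is an
average with non-negative weights. Multiplying \eq{G} by
$\epsilon_a\epsilon_b/\rho_{ab}$ and summing over $L$, we obtain
\begin{equation}
\label{rule}
\sum_{a,b\in L}\frac{\epsilon_a\epsilon_b}{\rho_{ab}}\,G_{ab}
-\sum_{i=1}^nt_i^2\,d_i
=\frac{c\,\epsilon^4}{v}\av{1-\frac\tau\rho}.
\end{equation}
The left side is linear in the decay amplitudes of $h$. The right side is
positive for $c>0$ and contains no singlet vacuum expectation value.

Now regard the left side as the scalar product of the vectors
\begin{equation}
\left(\sqrt{\beta_{ab}}\,G_{ab},\ \sqrt\eta\,d_i\right)
\qquad\mbox{and}\qquad
\left(\frac{\epsilon_a\epsilon_b}{\rho_{ab}\sqrt{\beta_{ab}}},\
-\frac{t_i^2}{\sqrt\eta}\right).
\end{equation}
The first has squared length $S$. By \eq{t}, the second has squared length at
most $\epsilon^4[\av{1/\beta\rho^2}+(1-\epsilon^2)^2/\eta]$. The Cauchy--Schwarz
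inequality and \eq{S} then give
\begin{equation}
\label{floor}
\frac{\Gn}{c^2\Gs}\ \ge\ \gamma\,\epsilon^4\,
\frac{\av{1-\tau/\rho}^2}{\av{1/\beta\rho^2}+(1-\epsilon^2)^2/\eta},
\qquad
\gamma=\frac{m_h^3}{32\pi v^2\Gs}=78.4 .
\end{equation}
Nothing has been assumed about the masses or mixings of the scalars outside $L$.
When $L$ has one member, \eq{floor} reproduces the minimum of \eq{min1}. Extra
singlets therefore never lower the minimum, and the two-body widths of the
simplest model attain it.

To get a limit in closed form we replace $(1-\epsilon^2)^2$ by 1, which weakens
the inequality slightly. Then
\begin{equation}
\label{K}
\frac{\Gn}{c^2\Gs}\ge K\epsilon^4,\qquad
K=\gamma\,\frac{\av{1-\tau/\rho}^2}{\av{1/\beta\rho^2}+1/\eta}.
\end{equation}
For a single scalar this reads
\begin{equation}
\label{K1}
K=\gamma\,\frac{\sqrt{1-4r}\,(1+2r-\tau)^2}{1+\sqrt{1-4r}\,(1+2r)^2/\eta}.
\end{equation}

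It remains to bound $K$ for an arbitrary spectrum. Let $\eta\ge1$, and let all
masses in $L$ be at most 60 GeV, so that $x=r_a+r_b$ lies between 0 and
$x_m=0.4601$. Since $\beta_{ab}\ge\sqrt{1-2x}$, we have
$K\ge\gamma\av{u}^2/\av{f}$, where
\begin{equation}
u(x)=1-\frac{\tau}{1+x},\qquad f(x)=1+\frac1{(1+x)^2\sqrt{1-2x}} .
\end{equation}
The function $u$ is concave. The function $f$ is convex, because $\ln(f-1)$ is.
With $u_m=u(x_m)=0.8055$ and $F=u_m^2/f(x_m)=0.2439$, the combination
\begin{equation}
P(x)=2u_mu(x)-u_m^2-Ff(x)
\end{equation}
is therefore concave. It vanishes at $x_m$, and $P(0)=0.017$, so $P\ge0$ on the
whole interval. It follows that $\av{u}^2\ge2u_m\av{u}-u_m^2\ge F\av{f}$, that
is,
\begin{equation}
\label{Kmin}
K\ge\gamma F=19.1 .
\end{equation}

If the $J_i$, or the vector bosons that replace them, have masses up to 50 GeV,
then $\eta\ge0.4$. The same argument applies with the constant 1 in $f$ replaced
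by 2.5 and with $u_m$ and $F$ evaluated at $x=0$. Now $P(0)=0$ and
$P(x_m)=0.03$, and one finds $K\ge11.4$.

\section{LHC Limits}

Combining eqs.~(\ref{mu}) and (\ref{K}) with $c^2\le1-\epsilon^2$ gives
\begin{equation}
\mu\le\frac{1-\epsilon^2}{1+K\epsilon^4}.
\end{equation}
A measured lower limit $\mu>\mu_0$ thus implies
\begin{equation}
\label{limit}
\epsilon^2<\frac{2(1-\mu_0)}{1+\sqrt{1+4\mu_0(1-\mu_0)K}} .
\end{equation}
Every parameter point that violates this inequality predicts $\mu\le\mu_0$. The
limit therefore has at least the confidence level of $\mu_0$. For $K=0$ it
reduces to \eq{old}.

We take $\mu_0$ to be the central value in \eq{data} minus 1.645 times the lower
error, which is the one-sided 95\% CL limit in the Gaussian approximation. This
gives 0.906 for ATLAS and 0.927 for CMS. We do not combine the two, since they
share their largest, theoretical, uncertainty. As for \eq{old}, we assume that
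the measured rates come from direct production of $h$ followed by standard
decays. In particular, the new final states must not be mistaken for standard
ones, and no other scalar may overlap with $h$ in mass.

From \eq{Kmin} we obtain, for massless Goldstone bosons and any number of light
scalars,
\begin{equation}
\label{main}
\sum_{M_a\le60\ {\rm GeV}}\epsilon_a^2\ <\ 0.050\ \ \mbox{(ATLAS)},
\qquad 0.042\ \ \mbox{(CMS)}.
\end{equation}
For massive $J_i$ or vector bosons below 50 GeV the numbers are 0.059 and 0.048.
Because \eq{main} bounds the sum, it also covers spectra in which the coupling
is spread over many states so as to hide the individual peaks \cite{EG}.

\begin{table}[t]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$M_H$ (GeV) & $K$ & ATLAS & CMS & HL-LHC\\
 & & $\mu_0=0.906$ & $\mu_0=0.927$ & $\mu_0=0.96$\\
\hline
$\ll m_h$ & 20.1 & 0.049 & 0.041 & 0.026\\
20 & 21.4 & 0.048 & 0.041 & 0.026\\
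30 & 22.7 & 0.048 & 0.040 & 0.026\\
40 & 24.1 & 0.047 & 0.039 & 0.025\\
50 & 24.7 & 0.046 & 0.039 & 0.025\\
60 & 19.1 & 0.050 & 0.042 & 0.027\\
62 & 11.7 & 0.058 & 0.048 & 0.030\\
\hline
$\mu\le1-\epsilon^2$ only & 0 & 0.094 & 0.073 & 0.040\\
\hline
\end{tabular}
\end{center}
\caption{Upper limits at 95\% CL on $\epsilon^2$ for one light scalar, from
eqs.~(\ref{K1}) and (\ref{limit}) with $\eta=1$. They hold for any decay of $H$
and any singlet vacuum expectation values. The last row is the previous limit.}
\end{table}

Table 1 gives the limits for a single scalar. Restoring the factor
$(1-\epsilon^2)^2$ of \eq{floor} would lower them by less than 2\%. Since
\eq{floor} is attained, this is essentially all that $\mu$ can tell us about
$\epsilon^2$ in these models. At 50 GeV the limit is four to five times smaller
than that of ref.~\cite{LRCV}, and about half of \eq{old}. Between 50 and 60 GeV
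it is comparable to the LEP limit of about 0.04 that assumes purely standard
decays \cite{LEP,RS}.

The top loop weakens the result: with $\tau=0$ one would find $K=29.5$ at 60 GeV
instead of 19.1. Using the pole mass in \eq{tau} is conservative, since the
running mass gives a smaller $\tau$. We have not computed the momentum dependent
part of this loop, nor the gauge and scalar loops. They lack the enhancement by
$m_t^2/m_h^2$, and for moderate couplings we expect them to change the
amplitudes by a few percent. The limits are not sensitive to this. Lowering $K$
by 20\% turns \eq{main} into 0.054 and 0.045.

Heavy neutrinos need a separate check, because their masses $M_N$ grow with $w$.
In the simplest model they add to the potential a term of the form of \eq{Vt},
with $3m_t^4/16\pi^2$ replaced by $\sum M_N^4/32\pi^2$ and with $y=Y_1/w^2$. The
coefficient of $c^2d$ in \eq{S1} then becomes $\rho-\zeta$, where
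\begin{equation}
\zeta=\frac{\sum M_N^4}{2\pi^2w^2m_h^2}\ge0 .
\end{equation}
In $S_{\rm min}$ this replaces $\rho^2$ by $(\rho-\zeta)^2$ in the denominator,
which can weaken the bound only if $\zeta>2\rho$. Now require that the potential
at $Y_0=0$, $Y_1=3w^2$, where the singlet has twice its vacuum value, is not
below that of the vacuum:
\begin{equation}
\tfrac98{\cal M}^2_{11}w^2
-\tfrac1{16}\zeta m_h^2w^2\left(16\ln4-\tfrac{33}2\right)\ge0 .
\end{equation}
With ${\cal M}^2_{11}=c^2M_H^2+s^2m_h^2$ this gives
$\zeta\le3.2\,(r+\epsilon^2)$, which is below $2\rho=2+4r$ for any $\epsilon^2$
allowed by \eq{old}. Heavy neutrino loops therefore do not relax the limit
unless they also destabilize the vacuum.

\section{Prospects for the HL-LHC}

With optimistic systematic errors, the high luminosity LHC is expected to reach
$\mu_0=0.96$ \cite{FGK}. The last column of table 1 shows the corresponding
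limits. The sum in \eq{main} would be bounded by 0.027, compared with 0.040 from
$\mu\le1-\epsilon^2$ alone. Conversely, the CMS limit in \eq{main} is already
close to what the usual argument would yield at the end of that programme.

The gain shrinks as the precision improves, because the minimum width is of
order $\epsilon^4$. For $\mu_0=0.995$, typical of an $e^+e^-$ Higgs factory, it
is below 10\%. There \eq{K} is more useful as a prediction. If a light scalar is
found in the recoil spectrum, the non-standard branching ratio of $h$ must obey
\begin{equation}
BR(h\to{\rm new})\ge\frac{K\epsilon^4}{1+K\epsilon^4} .
\end{equation}
For $\epsilon^2=0.02$, $M_H\le60$ GeV and massless Goldstone bosons this is more
than 0.7\%. A smaller measured value would exclude all such models, for any
number of singlets and any symmetry breaking scale.

\section{Discussion}

A light scalar that mixes with the doublet inherits part of the doublet
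self-coupling, and so is pair produced in decays of $h$. In majoron models the
couplings that can cancel this amplitude are the same ones that make $h$ decay
into Goldstone bosons. Eq.~(\ref{rule}) expresses this fact, and \eq{floor} is
the resulting minimum width. It nearly halves the coupling allowed to scalars
below 60 GeV with unspecified decays.

Minimum exotic widths have been derived before from a different requirement,
that of a strongly first order phase transition \cite{EWPT}. A limit independent
of $w$, $|\epsilon|<0.12$--$0.13$ for masses below 40 GeV, has also been quoted
recently for a real singlet \cite{AH}. It rests on the width of regime ($ii$).
That analysis keeps only the sign of the mixing for which the two terms of the
$hHH$ coupling add, and so leaves out regime ($iii$). It also allots to new
decays about 1\% of the central value of the measured width, and is not a limit
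at a stated confidence level. Our bound covers both signs.

Our limits are independent of the decays, but not of the potential. For a real
singlet, or if $J$ is too heavy to be pair produced, $\eta=0$ and regime ($iii$)
removes the two-body decays altogether. We have no result for potentials with
phase dependent cubic or quartic terms, higher dimensional operators, or further
doublets or triplets. For $M_H>m_h/2$ the limit $w\to\infty$ closes all new
two-body channels, and \eq{old} is not improved. Finally, direct searches remain
stronger for scalars well below 50 GeV that are known to decay only in the
standard or invisible modes, and we claim no improvement over ref.~\cite{OPAL}
for a single scalar below about 20 GeV.

\end{document}
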